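\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\PS}{\cl{pureQ\Sigma}}
\newcommand{\PPi}{\cl{pureQ\Pi}}
\newcommand{\QS}{\cl{Q\Sigma}}
\newcommand{\CS}{\cl{copyQ\Sigma}}
\newcommand{\PQPH}{\cl{pureQPH}}
\newcommand{\QCPH}{\cl{QCPH}}
\newcommand{\QCMA}{\cl{QCMA}}
\newcommand{\Sym}{\cl{QS}_2(2)}
\newcommand{\PNEXP}{\cl{P}^{\cl{NEXP}}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Open}{\textsc{Open}}
\newcommand{\Eval}{\textsc{Evaluate}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1|#2\rangle}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

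\title{Quantum Polynomial Hierarchies: two-sided error reduction,\\ its exact limit, and Karp-Lipton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwal, Gharibian, Koppula and Rudolph proved one-sided error reduction for the pure-state quantum polynomial hierarchy $\PQPH$, and asked for a two-sided version. Grewal and Rudolph obtained inverse polynomial error using seven times as many quantifiers. We determine how far the error can be reduced. With no additional quantifiers, one side can be made exponentially small while the other is made any inverse polynomial. The same method shows that level $k\ge2$ of the pure hierarchy equals level $k+1$ of the mixed one. We then prove that the hierarchy with negligible error on both sides collapses to a simultaneous-move class inside $\PS_3\cap\PPi_3\cap\PNEXP$. Hence negligible error is unattainable unless $\PQPH$ collapses, and we show that it is unattainable relative to a unitary oracle. Finally, we strengthen the quantum-classical Karp-Lipton collapse to $\cl P^{\QCMA}$.
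\end{abstract}

\section{Introduction}

The Polynomial-Time Hierarchy can be viewed as a game. Two provers take turns sending proofs, and an efficient verifier then names the winner. With a quantum verifier, one obtains $\QCPH$ if the proofs are strings, $\cl{QPH}$ if they are unentangled mixed states~\cite{GSSSY}, and $\PQPH$ if they are pure states~\cite{AGKR}. The $k$th levels of the last two are denoted $\QS_k$ and $\PS_k$.

These classes are defined with an inverse polynomial promise gap. For classical proofs, repetition makes the error exponentially small. For quantum proofs, a prover asked for many copies may entangle them, and the opponent then no longer knows which move to answer. Agarwal, Gharibian, Koppula and Rudolph~\cite{AGKR} showed that the prover who moves last can be given exponentially small error, at the price of error $1-1/\poly(n)$ for the other prover. They left two-sided error reduction open. The best result since is due to Grewal and Rudolph~\cite{GR}, who simulate $\PS_k$ in $\QS_{7k}$ with inverse polynomial error on both sides. Two questions remain. Are the extra quantifiers needed? And can both errors be made exponentially small?

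\paragraph{Our results.} The \emph{error} of a prover is the probability that it loses on an instance it ought to win. Write $\PS_k[\alpha,\beta]$ and $\QS_k[\alpha,\beta]$ for the classes in which the prover who moves last has error at most $\alpha$ and the other prover has error at most $\beta$. Below, $k$ is a constant, $r=r(n)\ge3$ is an arbitrary polynomial, and $\negl$ stands for the union over negligible functions. The statements for $\Pi$ classes follow by complementation.

\medskip\noindent\emph{1. Two-sided error reduction.} No extra quantifiers are needed.

\begin{theorem}\label{thm:amp}
For all $k\ge2$, $\PS_k=\PS_k[2^{-r},1/r]$.
\end{theorem}

\noindent Compared with \cite{AGKR}, the second error drops from $1-1/\poly(n)$ to $1/r$. The method also handles mixed proofs, and gives the exact relation between the two hierarchies.

\begin{theorem}\label{thm:mixed}
For all $k\ge2$, $\PS_k=\QS_{k+1}=\QS_{k+1}[1/r,1/r]$.
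\end{theorem}

\noindent Exchanging the two errors in Theorem~\ref{thm:amp} costs a level.

\begin{theorem}\label{thm:other}
For all $k\ge3$, $\PS_k[1/r,\negl]=\PS_{k-1}$. Also, $\PS_2[1/r,\negl]=\QS_2$.
\end{theorem}

\noindent For example, $\cl{QMA}(2)\subseteq\PS_2$~\cite{GR} and $\QS_2\subseteq\cl{PSPACE}$~\cite{JW,GSSSY}. So achieving negligible completeness error for $\PS_2$, with soundness $1/3$, would imply $\cl{QMA}(2)\subseteq\cl{PSPACE}$.

\medskip\noindent\emph{2. A collapse theorem for negligible error.} One might hope to make both errors negligible by adding quantifiers. Our main result shows that in this regime, quantifiers beyond the fourth add no power. Let $\Sym$ be the class in which the provers move simultaneously, each sending two unentangled proofs (Definition~\ref{def:sym}).

\begin{theorem}\label{thm:collapse}
For all $k\ge4$,
\[
\PS_k[\negl,\negl]=\QS_k[\negl,\negl]=\Sym\subseteq\PS_3\cap\PPi_3\cap\PNEXP .
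\]
Every problem in $\Sym$ has an $\Sym$ protocol with both errors at most $2^{-r}$.
\end{theorem}

\noindent Thus $\PQPH$ admits negligible two-sided error, with any constant increase in the level, \emph{if and only if} $\PQPH=\Sym$. In that event it collapses to its third level, and its upper bound $\cl{EXP}^{\cl{PP}}$~\cite{AGKR} drops to $\PNEXP$. No proof that relativizes to unitary oracles can establish this.

\begin{theorem}\label{thm:oracle}
There is a unitary oracle relative to which $\PS_2\not\subseteq\bigcup_k\PS_k[\negl,\negl]$.
\end{theorem}

\noindent\emph{3. A stronger Karp-Lipton theorem.} It is shown in \cite{AGKR} that $\QCMA\subseteq\cl{BQP}_{/\mathrm{mpoly}}$ implies $\QCPH=\cl{QC\Sigma}_2=\cl{QC\Pi}_2$, and asked whether the collapse extends to $\cl{ZPP}^{\QCMA}$. It does, even deterministically.

\begin{theorem}\label{thm:kl}
If $\QCMA\subseteq\cl{BQP}_{/\mathrm{mpoly}}$, then $\QCPH=\cl P^{\QCMA}$.
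\end{theorem}

\paragraph{Related work.} The closest work is \cite{GR}, which proves $\PQPH=\cl{QPH}$ and the inclusion $\PS_2\subseteq\QS_3$ of Theorem~\ref{thm:mixed}. Building on the disentangler of Jeronimo and Wu~\cite{JWu}, it turns four unentangled proofs into a mixture of a short list of pure states, each of which the opponent can answer. We use this idea of a short list. Grewal and Yirka~\cite{GY} proved a collapse theorem for a different hierarchy, in which a prover may entangle its proofs across rounds. Harrow and Montanaro~\cite{HM} obtained exponentially small error for $\cl{QMA}(2)$, and we use their argument for separable measurements.

Theorem~\ref{thm:kl} is the analogue of the collapse to $\cl P^{\cl{prMA}}$ of Chakaravarthy and Roy~\cite{CR}, and our proof adapts theirs. See \cite{HV} for the current classical picture, and \cite{Huang} for Yap-type theorems for $\QCPH$.

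\paragraph{Techniques.} We outline the three parts in turn.

\medskip\noindent\emph{1. Two-sided error reduction.} We use a proof as a commitment, which its sender opens in its final move. The test is a randomly stopped sequence of symmetry tests, as in \cite{JWu}. We prove that the list of states to which a commitment can be opened is short and \emph{depends on the commitment alone} (Lemma~\ref{l:open}). The opponent can therefore answer the whole list before the opening is sent, which is why no rounds are added. For pure proofs, one prover moves for the last time too early to open all its commitments. The last prover then supplies copies of them, as in \cite{AGKR}.

\medskip\noindent\emph{2. A collapse theorem for negligible error.} Given $L$ candidate moves, the losing prover can send a single state that overlaps noticeably with all of them. A reply that beats this state almost surely must beat all $L$ candidates, provided the verifier is amplified in place in the manner of Marriott and Watrous~\cite{MW}. By matrix concentration, a reply that beats enough samples from a distribution beats the distribution. The minimax theorem then gives a non-adaptive strategy. The amplification must be the same whichever prover is honest. We arrange this by nesting it over the rounds and choosing its parameters backwards.

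\medskip\noindent\emph{3. A stronger Karp-Lipton theorem.} We collect witness-finding circuits, each solving a constant fraction of the remaining instances. Slowly decreasing thresholds absorb the promise gaps.

\paragraph{Discussion and open questions.} Our $\PNEXP$ bound applies to negligible error only. We do not know whether all of $\PQPH$ lies in $\PNEXP$, or in any fixed level of the exponential hierarchy. We also do not know whether the oracle in Theorem~\ref{thm:oracle} can be made classical.

\paragraph{Organization.} Section~\ref{s:prelim} fixes notation. Section~\ref{s:amp} proves Theorems~\ref{thm:amp}--\ref{thm:other}, Section~\ref{s:collapse} proves Theorems~\ref{thm:collapse} and~\ref{thm:oracle}, and Section~\ref{s:kl} proves Theorem~\ref{thm:kl}.

\section{Preliminaries}\label{s:prelim}

\paragraph{Notation.} For a unit vector $\ket\phi$ we write $\phi=\ket\phi\bra\phi$. The distance between two unit vectors is their trace distance $\sqrt{1-|\ip\phi\psi|^2}$. A \emph{table} is a product $\ket{\phi_1}\cdots\ket{\phi_\ell}$ of $q$-qubit unit vectors, called its \emph{entries}. An operator is \emph{separable} if it is a sum of tensor products of positive semidefinite operators. The existential prover is Alice, who wins if the verifier accepts. The universal prover is Bob, who wins otherwise. Alice is \emph{honest} on YES instances, and Bob on NO instances.

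\subsection{The hierarchies}

\begin{definition}[\cite{GSSSY,AGKR}]
A promise problem is in $\PS_k$ if there are a poly-time uniform quantum verifier $V$ and poly-time computable $c,s$ with $c-s\ge1/\poly(n)$ such that, with quantifiers ranging over pure states on $q=\poly(n)$ qubits:
\begin{itemize}
\item Completeness: on YES instances, $\exists\psi_1\forall\psi_2\cdots$, $V$ accepts $\psi_1\otimes\dots\otimes\psi_k$ with probability at least $c$.
\item Soundness: on NO instances, $\forall\psi_1\exists\psi_2\cdots$, $V$ accepts $\psi_1\otimes\dots\otimes\psi_k$ with probability at most $s$.
\end{itemize}
For $\QS_k$, the quantifiers range over mixed states. Alice's error is $1-c$ and Bob's is $s$.
\end{definition}

\begin{definition}
The auxiliary class $\CS_k$ is defined like $\PS_k$, except that the verifier receives polynomially many copies of each of $\psi_1,\dots,\psi_{k-1}$, and one copy of $\psi_k$.
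\end{definition}

\begin{definition}\label{def:sym}
For $\Sym$, the verifier receives mixed states $\rho_1\otimes\rho_2\otimes\sigma_1\otimes\sigma_2$. On YES instances, $\exists\rho_1,\rho_2\,\forall\sigma_1,\sigma_2$, it accepts with probability at least $c$. On NO instances, $\exists\sigma_1,\sigma_2\,\forall\rho_1,\rho_2$, it accepts with probability at most $s$. Again $c-s\ge1/\poly(n)$.
\end{definition}

\noindent\emph{Comments:} (1) A mixed proof can be replaced by a purification without changing $c$ or $s$. (2) Proofs may have different lengths: the verifier measures the padding qubits, and their sender loses unless all are zero. This preserves purity. (3) Projectors onto symmetric subspaces can be measured efficiently~\cite{BBD}. We ignore the exponentially small errors caused by a finite gate set. (4) A $\cl P^{\QCMA}$ machine must be correct however queries outside the promise are answered.

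\subsection{Matrix concentration}

\begin{fact}[\cite{Tropp}]\label{f:hoeff}
If $E_1,\dots,E_L$ are independent random operators on $\mathbb C^D$ with $0\le E_i\le I$, then
\[
\Pr\Big[\big\|\tfrac1L\textstyle\sum_i(E_i-\E E_i)\big\|\ge\gamma\Big]\le2De^{-L\gamma^2/8}.
\]
In particular, the mean of a distribution on such operators is within $\gamma$ of an average of $O(\gamma^{-2}\log2D)$ elements of its support.
\end{fact}

\begin{fact}[\cite{Tropp}]\label{f:rad}
Let $X_i$ be $d_1\times d_2$ matrices with $\|\sum_iX_i^\dagger X_i\|\le v$ and $\|\sum_iX_iX_i^\dagger\|\le v$. For independent uniform signs $\epsilon_i$, we have $\Pr[\|\sum_i\epsilon_iX_i\|\ge t]\le(d_1+d_2)e^{-t^2/2v}$.
\end{fact}

\section{Error reduction}\label{s:amp}

\subsection{A commitment test}

Let $H=(\mathbb C^{2^q})^{\otimes\ell}$ be the space of a table. It will be important that the list size $K$ below does not depend on the number $m$ of output copies.

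\begin{lemma}\label{l:open}
Let $\delta,\eta\in(0,1)$, $m\ge1$ and $K=2\lceil36/\delta\rceil^5$. There is an efficient procedure $\Open$ acting on a commitment register $C$ and an opening register $O$, each of the form $H^{\otimes N}$ with $N=\poly(\ell,m,1/\delta,1/\eta)$. It outputs either $\bot$ or a register $H^{\otimes m}$, and satisfies the following.
\begin{enumerate}
\item[(a)] For every table $\phi$, it maps $\phi^{\otimes N}\otimes\phi^{\otimes N}$ to $\phi^{\otimes m}$ with certainty.
\item[(b)] Every state $\rho$ on $C$ determines a set $\Lambda(\rho)$ of at most $K$ tables with this property. For every state $\sigma$ on $O$ and a further register $E$, the output on $\rho\otimes\sigma$ is within $\delta$ in trace norm of an operator
\[
\bot\otimes\sigma_\bot+\sum_a\phi_a^{\otimes m}\otimes\sigma_a
\]
of trace at most $1$, where $\sigma_\bot,\sigma_a\ge0$ act on $E$ and each $\phi_a$ is a table within distance $\eta$ of $\Lambda(\rho)$.
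\item[(c)] For every measurement of the output, the POVM element of the event ``the output is not $\bot$ and the measurement accepts'' is separable across $C:O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=\lceil36/\delta\rceil$, and let $b$ be the least integer with $(1-\eta^2)^b\le1/(2h^4)$. Since output copies can be discarded, assume $m\ge hb$. Let $T=\lceil3600\ell m/\delta^2\rceil$ and $N=Tm$. Split each of $C$ and $O$ into $T$ blocks $H^{\otimes m}$.

A pair of blocks, one from $C$ and one from $O$, has $2m$ registers for each of the $\ell$ entries. Let $\Pi$ project, for every entry, these $2m$ registers onto their symmetric subspace. Then $\Pi$ is proportional to the average of $\phi^{\otimes2m}$ over tables with independent Haar random entries, so it is separable across the two blocks. The procedure $\Open$ acts as follows.
\begin{enumerate}
\item Permute the blocks of $C$ uniformly at random, and choose $t\in[T]$ uniformly.
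\item Measure $\Pi$ on the first $t-1$ pairs of blocks. If any measurement fails, output $\bot$.
\item Otherwise, output the $t$th block of $C$.
\end{enumerate}
Property (a) is immediate, and (c) follows from the separability of $\Pi$.

For (b), let $\omega$ be the subnormalized state of the $t$th pair and $E$ when no measurement fails, averaged over Step 1. It is separable across $C:OE$ because $\Pi$ is. The events ``the first failure is at pair $t$'' are disjoint, which gives the first of the inequalities
\begin{equation}\label{e:omega}
\tr((I-\Pi)\omega)\le1/T,\qquad \tr_E\omega\le\bar\rho\otimes\bar\sigma .
\end{equation}
Here $\bar\rho$ and $\bar\sigma$ are the marginals of $\rho$ and $\sigma$ on a random block. The second inequality follows from $\Pi\le I$.

\medskip\noindent\emph{The output is close to a mixture of tables.} Write $\omega=\sum_ap_a\,\alpha_a\otimes\beta_a$ with states $\alpha_a,\beta_a$, and let $\varepsilon_a=\tr((I-\Pi)(\alpha_a\otimes\beta_a))$. Fix $a$, an entry $i$, and a purification $\ket v$ of $\alpha_a\otimes\beta_a$. A swap $F$ of any two registers of entry $i$ satisfies $(I-F)/2\le I-\Pi$. Hence $\bra vF\ket v\ge1-2\varepsilon_a$ and $\|(F-I)\ket v\|\le2\sqrt{\varepsilon_a}$.

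Take $F$ across the cut. Then $\bra vF\ket v$ is the trace of a product of two marginals, so the marginal on some register $x_0$ has an eigenvector $\ket{\chi_i}$ with eigenvalue at least $1-2\varepsilon_a$. For any other register $x$ of entry $i$, swapping $x$ with $x_0$ gives
\[
\|(I-\chi_i)_x\ket v\|^2=\|(I-\chi_i)_{x_0}F\ket v\|^2\le\big(\sqrt{2\varepsilon_a}+2\sqrt{\varepsilon_a}\big)^2\le12\varepsilon_a .
\]
Let $\phi_a=\chi_1\otimes\dots\otimes\chi_\ell$. By the union bound, $\alpha_a\otimes\beta_a$ passes the projector $\phi_a^{\otimes2m}$ with probability at least $1-24\ell m\varepsilon_a$. The gentle measurement lemma, concavity of the square root and \eqref{e:omega} now give operators $\sigma_a\ge0$ such that
\[
\omega':=\sum_a\phi_a^{\otimes2m}\otimes\sigma_a\quad\text{satisfies}\quad\|\omega-\omega'\|_1\le2\sqrt{24\ell m/T}\le\delta/6,\qquad\tr\omega'\le\tr\omega .
\]

\noindent\emph{The list.} Choose disjoint groups $G_1,\dots,G_h$ in a block, each consisting of $b$ copies of $H$. Start from a purification $\ket u$ of $\bar\rho$. While some rank-one projector on some union $G_i\cup G_j$, $i\ne j$, captures squared norm more than $1/h$ of the current vector, subtract that projection. This stops after fewer than $h$ steps, and gives
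\[
\ket u=\ket{u_0}+\sum_l\ket{e_l}\ket{r_l}.
\]
Each $\ket{e_l}$ is a unit vector on two groups, and $\ket{u_0},\ket{r_l}$ have norm at most $1$. Every marginal of $\ket{u_0}$ on two groups has operator norm at most $1/h$.

Call a table $\phi$ \emph{heavy} if $|\ip{e_l}{\phi^{\otimes2b}}|\ge h^{-2}$ for some $l$. Let $\Lambda(\rho)$ be a maximal set of heavy tables at pairwise distances greater than $\eta$. Suppose $J$ of them are heavy for the same $l$. Their $2b$th tensor powers have pairwise overlaps at most $1/(2h^4)$. Adding these powers with suitable phases gives $Jh^{-2}\le\sqrt{J+J^2/(2h^4)}$, so $J\le2h^4$. Hence $|\Lambda(\rho)|\le K$. By maximality, every heavy table is within $\eta$ of $\Lambda(\rho)$.

\medskip\noindent\emph{Tables that are not heavy have little weight.} Let $w$ be the total weight in $\omega'$ of such tables. Assume $w>0$, and let $\nu$ be the normalized mixture of the corresponding states $\phi_a^{\otimes2m}$. The fidelity $\mathrm F(X,Y)=\|\sqrt X\sqrt Y\|_1$ is monotone in $Y$. The Powers--St{\o}rmer inequality gives $|\mathrm F(\nu,Y)-\mathrm F(\nu,Y')|\le\|\sqrt Y-\sqrt{Y'}\|_2\le\|Y-Y'\|_1^{1/2}$. So by \eqref{e:omega},
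\[
\mathrm F(\nu,\bar\rho\otimes\bar\sigma)\ge \mathrm F(\nu,\tr_E\omega')-\sqrt{\delta/6}\ge\sqrt w-\sqrt{\delta/6}.
\]

For an upper bound, let $\ket y$ purify $\bar\sigma$. By Uhlmann's theorem, the fidelity equals $|\ip z{u,y}|$ for some purification $\ket z$ of $\nu$. Let $F_i$ swap the group $G_i$ between the two blocks. Each $F_i$ fixes $\ket z$. For $i\ne j$, the number $\bra{u_0,y}F_iF_j\ket{u_0,y}$ is the trace of the product of two marginals on $G_i\cup G_j$, so it is at most $1/h$. Therefore
\[
|\ip z{u_0,y}|\le\Big\|\frac1h\sum_iF_i\ket{u_0,y}\Big\|\le\sqrt{2/h}.
\]
No table in $\nu$ is heavy, so $|\ip z{e_l,r_l,y}|\le h^{-2}$ for each $l$. The fidelity is thus at most $\sqrt{2/h}+1/h\le3/\sqrt h$.

Comparing the two bounds gives $w\le18/h+\delta/3\le5\delta/6$. Deleting these terms from $\omega'$ and tracing out the block of $O$ proves (b).
\end{proof}

\subsection{Playing against lists}\label{ss:lists}

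Fix $k\ge2$ and a $\CS_k$ verifier $V$ that uses $m_0$ copies and has gap $g=c-s$. Put $\eta=g/(4km_0)$. Let $\delta$ and $P$ be parameters, take $K$ from Lemma~\ref{l:open}, and define table lengths
\[
\ell_1=1,\qquad\ell_j=\prod_{i<j}(K\ell_i).
\]

The procedure $\Eval$ receives, for each round $j\in[k]$, a possibly empty list of at most $P\ell_j$ \emph{items}. An item is a supply of $q$-qubit registers. The procedure acts as follows.
\begin{enumerate}
\item For each tuple consisting of one item from every list, run $V$ on unused registers $R$ times. Mark the tuple if at least a fraction $(c+s)/2$ of the runs accept.
\item Accept if the sentence ``$\exists i_1\forall i_2\cdots$: the tuple $(i_1,\dots,i_k)$ is marked'' is true.
\end{enumerate}
There are at most $J=\prod_j(P\ell_j)$ tuples, so $JRm_0$ registers per item suffice. Put $\zeta=Je^{-Rg^2/8}$.

In both protocols below, the proof in round $j<k$ is a commitment register for tables of length $\ell_j$. The honest prover maintains a set $\Gamma_j$ of at most $K\ell_j$ vectors for each round.
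\begin{itemize}
\item If the opponent sends $\rho_j$ in round $j<k$, then $\Gamma_j$ is the set of entries of the tables in $\Lambda(\rho_j)$.
\item In its own round $j$, the honest prover picks a table $\phi_j$ that contains an optimal move, in the game of $V$, for every history in $\Gamma_1\times\dots\times\Gamma_{j-1}$. Its entries form $\Gamma_j$. For $j<k$, both the commitment and its opening are $\phi_j^{\otimes N}$. For $j=k$, the prover sends copies of the entries as list $k$.
\end{itemize}

\begin{lemma}\label{l:eval}
Suppose that
\begin{enumerate}
\item[(i)] for each round $j$ of the honest prover and each $\psi\in\Gamma_j$, some item of list $j$ consists of copies of $\psi$;
\item[(ii)] for each round $j<k$ of the opponent, every item of list $j$ consists of copies of a pure state within $\eta$ of $\Gamma_j$.
\end{enumerate}
Then the honest prover loses $\Eval$ with probability at most $\zeta$, whatever the state of the other items.
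\end{lemma}

\begin{proof}
Say Alice is honest; the other case is symmetric. In the finite game of Step 2, she rounds each of Bob's items to a nearby element of $\Gamma_j$, and selects the item holding her optimal reply to the rounded history. If Bob's list is empty, she wins.

Consider a tuple consistent with this strategy. Each run of $V$ on it accepts with probability at least $c-km_0\eta=c-g/4$, even conditioned on all earlier runs. Indeed, the only input that may fail to be a fixed pure state is Bob's register from round $k$, and the bound holds for every state of that register. By the Azuma--Hoeffding inequality, the tuple is unmarked with probability at most $e^{-Rg^2/8}$. Take a union bound over tuples.
\end{proof}

In what follows, parameters are chosen in the order $P,\delta,K,\ell_j,R,m,N$, with $m$ large enough to supply all calls to $\Eval$. Since $k$ is constant, all resources are polynomial. A successful $\Open$ contributes one item for each entry of its table, and $\bot$ contributes none.

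\subsection{Two-sided error reduction}

\begin{lemma}\label{l:mixed}
For $k\ge2$, $\CS_k\subseteq\QS_{k+1}[1/r,1/r]$.
\end{lemma}

\begin{proof}
Take $P=1$, $\delta=1/(2kr)$ and $\zeta\le1/(2r)$. Proof $k$ contains list $k$ and the openings of all its sender's commitments. Proof $k+1$ contains the other prover's openings. The verifier opens every commitment and runs $\Eval$.

Lemma~\ref{l:open}(a) gives condition (i) of Lemma~\ref{l:eval}. Each of the opponent's commitments is a separate proof, so it is in tensor product with everything else. Apply Lemma~\ref{l:open}(b) to these commitments one at a time, taking $E$ to be the remainder of the opponent's final proof. Up to error $k\delta$, the result is a mixture of states that satisfy (ii). The honest prover therefore loses with probability at most $k\delta+\zeta\le1/r$.
\end{proof}

\begin{lemma}\label{l:pure}
For $k\ge2$, $\CS_k\subseteq\PS_k[2^{-r},1/r]$.
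\end{lemma}

\begin{proof}
Call the last prover $Z$ and the other prover $Y$. Take
\[
P=(16kr)^2,\quad\delta=\frac1{8kP},\quad\zeta\le\frac1{16rP^k},\quad r'=8r+1,\quad M=4P^3+2Pr'.
\]
Proof $k$ contains list $k$, the openings of $Z$'s commitments, and $M$ purported copies of each of $Y$'s commitments. The verifier acts as follows.
\begin{enumerate}
\item Open $Z$'s commitments.
\item For each round of $Y$, project the commitment and its $M$ purported copies onto their symmetric subspace. If this fails, $Y$ wins.
\item Repeat the following $r'$ times on unused registers, and output the majority. For each round $j$ of $Y$, take $P$ pairs from its $M+1$ registers, apply $\Open$ to each pair, and let list $j$ consist of all items obtained. Then run $\Eval$.
\end{enumerate}

\noindent\emph{$Z$ is honest.} Since $Y$'s proofs are pure, $Z$ can send exact copies. Step 2 then passes and disturbs nothing, and the repetitions in Step 3 are independent. By Lemmas~\ref{l:open} and~\ref{l:eval}, $Z$ loses each with probability at most $kP\delta+\zeta\le1/4$. It loses the majority with probability at most $e^{-r'/8}\le2^{-r}$.

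\medskip\noindent\emph{$Y$ is honest.} As in Lemma~\ref{l:mixed}, at a cost of $k\delta$ we may assume that Step 1 yields fixed lists satisfying (ii). The rest of $Z$'s last proof is then in an arbitrary state. Let $\ket{v_0}$ be a purification of that state, tensored with $Y$'s commitments $\ket{\Psi_j}=\ket{\phi_j}^{\otimes N}$.

Fix a round $j$ of $Y$. Let $S$ be the symmetric projector of Step 2, and let $Q$ project $Y$'s own register onto $\Psi_j$. Let $E_d$ project onto the event that exactly $d$ of the $M+1$ registers are in the state $\Psi_j$, and put $x=d/(M+1)$. The projector $E_d$ commutes with $S$ and $Q$, and $E_dSQS=xE_dS$. Since $Q\ket{v_0}=\ket{v_0}$,
\[
\|E_dS\ket{v_0}\|^2\le x\,\|E_d\ket{v_0}\|^2 .
\]

Fix one repetition of Step 3, and call a pair \emph{good} if both its registers are in the state $\Psi_j$. In the symmetric vector $E_dS\ket{v_0}$, the positions of the $d$ copies of $\Psi_j$ are uniformly random. By comparison with sampling with replacement, none of the $P$ pairs is good with probability at most $(1-x^2)^P+2P^2/M$. So the part of $S\ket{v_0}$ with no good pair has squared norm at most
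\[
\max_{0\le x\le1}x(1-x^2)^P+\frac{2P^2}M\le\frac1{\sqrt{2eP}}+\frac1{2P}\le\frac1{\sqrt P}.
\]

Now let $\ket v$ be the subnormalized vector that passes all of Step 2. Decompose it orthogonally as $\ket{v_{\rm bad}}+\sum_\pi\ket{v_\pi}$. In $\ket{v_{\rm bad}}$, some round of $Y$ has no good pair, so its squared norm is at most $k/\sqrt P$. The label $\pi$ records the first good pair in each round of $Y$, and takes at most $P^k$ values.

On each $\ket{v_\pi}$, Lemma~\ref{l:open}(a) gives condition (i), so Lemma~\ref{l:eval} applies. Thus, if $W$ is the POVM element for $Y$ losing this repetition, then $\|\sqrt W\ket{v_\pi}\|\le\sqrt\zeta\,\|\ket{v_\pi}\|$. By the triangle and Cauchy--Schwarz inequalities,
\[
\bra vW\ket v\le\big(\|\ket{v_{\rm bad}}\|+\sqrt{P^k\zeta}\big)^2\le\frac{2k}{\sqrt P}+2P^k\zeta\le\frac1{4r}.
\]
By Markov's inequality, the probability that Step 2 passes and $Y$ loses the majority is at most $1/(2r)$. The total error is at most $1/(2r)+k\delta\le1/r$.
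\end{proof}

The converse direction uses an exchange of quantifiers, as in the proof of $\QS_3\subseteq\cl{NEXP}$ in \cite{GSSSY}.

\begin{lemma}\label{l:merge}
Let $k\ge2$. Suppose a problem is decided with inverse polynomial gap by a game of $k+1$ rounds in which the last two quantifiers range over mixed states, and each other quantifier ranges over pure or over mixed states. Then the problem is in $\CS_k$.
\end{lemma}

\begin{proof}
The acceptance probability is bilinear in the last two proofs, so their quantifiers commute by the minimax theorem. Exchange them, and then purify all mixed proofs. One prover now makes two consecutive moves $\psi,\chi$ just before the final move.

Replace these by the single proof $(\ket0\ket\psi+\ket1\ket\chi)/\sqrt2$. The verifier measures the first qubit of $t$ copies to obtain one copy each of $\psi$ and $\chi$. The sender loses if one of the outcomes never occurs. This adds at most $2^{1-t}$ to an honest sender's error. Any other proof either always loses or determines a pair of pure states, and then it does no better than that pair. Taking $t$ polynomially large preserves the gap.
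\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:amp} and~\ref{thm:mixed}]
Trivially $\PS_k\subseteq\CS_k$, and Lemma~\ref{l:merge} gives $\QS_{k+1}\subseteq\CS_k$. Lemmas~\ref{l:mixed} and~\ref{l:pure} give the reverse inclusions, with the stated errors.
\end{proof}

\subsection{Negligible error for the other prover}

\begin{lemma}\label{l:signs}
Let $0\le W\le I$ act on two $q$-qubit registers. Let $u=\min_\psi\max_\sigma\tr(W(\psi\otimes\sigma))$ with $\psi$ pure, and let $w$ be the same quantity with the minimum over mixed states. Then $w\le u\le11q\sqrt w$.
\end{lemma}

\begin{proof}
The first inequality is trivial. Let $\rho=\sum_ip_i\ket{e_i}\bra{e_i}$ attain $w$, with the $\ket{e_i}$ orthonormal. If $w=0$, any vector in the support of $\rho$ shows $u=0$. Otherwise put $X_i=\sqrt{p_i}\sqrt W(\ket{e_i}\otimes I)$, so that $\|\sum_iX_i^\dagger X_i\|=w$. For any signs $\epsilon_i$, the unit vector $\sum_i\epsilon_i\sqrt{p_i}\ket{e_i}$ shows that $u\le\|\sum_i\epsilon_iX_i\|^2$.

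At most $w^{-1/2}$ indices have $p_i>\sqrt w$. By Cauchy--Schwarz, their part of the sum has norm at most $w^{1/4}$. Over the remaining indices, both $\sum X_i^\dagger X_i$ and $\sum X_iX_i^\dagger$ have norm at most $\sqrt w$. Since $2\cdot4^qe^{-5q/2}<1$, Fact~\ref{f:rad} gives signs for which their part has norm at most $\sqrt{5q}\,w^{1/4}$. Finally, $(1+\sqrt{5q})^2\le11q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Take a $\PS_k[1/r,\negl]$ game, and let $u$ be the last prover's winning probability under optimal play. Let $w$ be the same probability when the last two proofs may be mixed. Mixing the last proof changes nothing, by linearity. Lemma~\ref{l:signs} applies after every history of $k-2$ moves, and $x\mapsto11q\sqrt x$ is increasing. Hence $w\le u\le11q\sqrt w$.

If the last prover is honest, then $u\ge2/3$, so $w\ge(17q)^{-2}$. Otherwise $w$ is negligible. The relaxed game thus has inverse polynomial gap. For $k=2$ it is a $\QS_2$ game. For $k\ge3$, Lemmas~\ref{l:merge} and~\ref{l:pure} place the problem in $\PS_{k-1}$.

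Conversely, for $k\ge3$, apply Theorem~\ref{thm:amp} at level $k-1$ with the polynomial $r+n$, and append an ignored round. For $k=2$, $\QS_2$ admits exponentially small error by parallel repetition~\cite{JW}, and its proofs can be purified.
\end{proof}

\section{A collapse theorem for negligible error}\label{s:collapse}

In a \emph{table protocol}, each prover chooses a table, and an efficient verifier receives polynomially many copies of both. The honest prover must have a table that wins with probability at least $0.95$ against every table of the opponent. We first turn negligible-error games into table protocols, and then simulate these in $\Sym$.

\subsection{Removing adaptivity}

Fix a game of $k$ rounds with pure $q$-qubit proofs. We define a new payoff from integers $n_1,\dots,n_k$, to be chosen below. Let $0\le N\le I$ act on the proofs of rounds $j,\dots,k$, and let $\psi$ be a move for round $j$. Then $X=\bra\psi N\ket\psi$ acts on the proofs of the later rounds. Put
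\[
T_j(N,\psi)=\begin{cases}X^{n_j}&\text{if round $j$ is Alice's,}\\ I-(I-X)^{n_j}&\text{if round $j$ is Bob's.}\end{cases}
\]
Thus the operator is amplified against the prover who has just moved. For $N$ acting on rounds $j+1,\dots,k$, let $G_j(N;\psi_{j+1},\dots,\psi_k)\in[0,1]$ be the number obtained by applying $T_{j+1},\dots,T_k$ in turn. In particular, $G_k(N)=N$.

\begin{lemma}\label{l:impl}
For $\gamma>0$ there is $m=\poly(n_{j+1},\dots,n_k,1/\gamma)$, independent of $N$, such that the following holds. For every $N$ there is a measurement that accepts $\psi_{j+1}^{\otimes m}\otimes\dots\otimes\psi_k^{\otimes m}$ with probability within $\gamma$ of $G_j(N;\psi_{j+1},\dots,\psi_k)$, for all $\psi_{j+1},\dots,\psi_k$. It is efficient given a circuit with acceptance operator $N$.
\end{lemma}

\begin{proof}
Say that a unit vector $\ket\xi$ and a projector $P$ \emph{represent} $N$ if $N=\bra\xi P\ket\xi$. By Naimark dilation, we can start with $\ket\xi=\ket{0\cdots0}$. If $(\xi,P)$ represents $N$, then $(\xi,I-P)$ represents $I-N$, and $(\xi\otimes\psi,P)$ represents $\bra\psi N\ket\psi$.

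For powers, start from $\ket\xi\ket v$ and measure $P,\xi,P,\xi,\dots$, making $t$ measurements in total, as in \cite{MW}. All succeed with probability $\bra vN^t\ket v$. Let $U$ perform them coherently, writing the outcomes to $t$ fresh qubits. Then $\ket\xi\ket{0^t}$ and $U^\dagger(I\otimes\ket{1^t}\bra{1^t})U$ represent $N^t$.

Iterating shows that $G_j$ is the acceptance probability of a circuit that starts with one copy of each $\psi_i$. The circuit makes $\poly(n_{j+1},\dots,n_k)$ coherent measurements of the original $P$ and of the projectors $\psi_i$. As in \cite{JLS}, replace each measurement of $\psi_i$ by that of the symmetric projector on the target register and $m'$ fresh copies of $\psi_i$. A vector orthogonal to $\psi_i$ passes it with amplitude $1/\sqrt{m'+1}$, so each replacement has error at most $2/\sqrt{m'+1}$. Take $m'$ to be a large enough polynomial.
\end{proof}

Set $\gamma=1/(1000k)$ and $\varepsilon_k=1/100$. We choose $L_j,n_j,\varepsilon_{j-1}$ for $j=k,\dots,1$, in this order.

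Consider any finitely supported distribution on pairs consisting of an operator $N$ and one prover's moves in the rounds after $j$. By Lemma~\ref{l:impl}, each pair determines, up to error $\gamma$, a measurement on $m$ copies of the other prover's moves. By Fact~\ref{f:hoeff}, there is $L_j=\poly(q,n_{j+1},\dots,n_k)$ such that:
\begin{quote}
$(\ast)$ For every such distribution, there are $L_j$ elements of its support whose average value of $G_j$ is within $3\gamma$ of the mean, for all moves of the other prover.
\end{quote}
Put $n_j=\lceil4L_j^2/\varepsilon_j\rceil$ and $\varepsilon_{j-1}=\varepsilon_j/n_j$. This is not circular, since $L_j$ does not depend on $n_j$. All $n_j$, as well as $1/\varepsilon_0$, are polynomial in $q$.

A \emph{tuple} for a prover is a fixed move for each of its rounds.

\begin{lemma}\label{l:oblivious}
Suppose Alice has a strategy with error at most $\varepsilon_0$ in the game with acceptance operator $N$. Then for every finitely supported distribution on Bob's tuples, Alice has a tuple with $\E\,G_0(N;\cdot)\ge0.987$. The same holds with the provers exchanged and $G_0$ replaced by $1-G_0$.
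\end{lemma}

\begin{proof}
Replacing $N$ by $I-N$ exchanges the two cases in the definition of $T_j$, and the argument below does not depend on who moves first. So it suffices to treat Alice. We prove the following by downward induction on $j$.
\begin{quote}
Let $\mathcal D$ be a finitely supported distribution on pairs $(N,b)$, where $N$ acts on the rounds after $j$ and $b$ lists Bob's moves in those rounds. Suppose a single adaptive strategy for those rounds gives Alice error at most $\varepsilon_j$ for every $N$ in the support. Then she has fixed moves $a$ with $\E_{\mathcal D}\,G_j(N;a,b)\ge1-\varepsilon_k-3(k-j)\gamma$.
\end{quote}
The case $j=0$ gives the lemma. For $j=k$, every $N$ is a number that is at least $1-\varepsilon_k$. Assume the claim for $j$, and take $\mathcal D$ and a strategy as in the claim for $j-1$.

\medskip\noindent\emph{Round $j$ is Alice's.} Let $a_j$ be the first move of her strategy. We have $I-X^{n_j}\le n_j(I-X)$. So the rest of her strategy has error at most $n_j\varepsilon_{j-1}=\varepsilon_j$ for every $T_j(N,a_j)$. Apply the claim for $j$.

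\medskip\noindent\emph{Round $j$ is Bob's.} Write $L=L_j$. Apply $(\ast)$ to the distribution of $(T_j(N,b_j),b_{>j})$, obtaining elements $(N^i,b^i)$, $i\in[L]$, of the support of $\mathcal D$. There is a unit vector $\ket\Phi$ with
\[
|\ip\Phi{b^i_j}|\ge1/L\qquad\text{for all }i\in[L].
\]
Indeed, a Haar random unit vector in the span of the $\ket{b_j^i}$ violates each of these inequalities with probability at most $(L-1)/L^2$.

Let Alice continue her strategy as though Bob had sent $\Phi$. Let $\ket v$ be the tensor product of the later proofs in any resulting play. Then $\bra{\Phi,v}(I-N^i)\ket{\Phi,v}\le\varepsilon_{j-1}$ for all $i$. Fix $i$, and put
\[
X=\bra{b_j^i}N^i\ket{b_j^i},\qquad\ket w=(I-X)^{n_j}\ket v,\qquad p=\ip vw .
\]
Here $p$ is the probability that Alice loses this play under $T_j(N^i,b_j^i)$. We have $\ip ww\le p$. Since $x(1-x)^{n_j}\le1/n_j$ on $[0,1]$, we also have $\bra wX\ket w\le p/n_j$. Writing $I=N^i+(I-N^i)$ and applying Cauchy--Schwarz to each term,
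\[
\frac pL\le|\ip{\Phi,v}{b_j^i,w}|\le\sqrt{\bra wX\ket w}+\sqrt{\varepsilon_{j-1}\ip ww}\le2\sqrt{p/n_j}.
\]
Thus $p\le4L^2/n_j\le\varepsilon_j$.

So one strategy has error at most $\varepsilon_j$ for all $L$ operators $T_j(N^i,b_j^i)$. Apply the claim for $j$ to the uniform distribution on the $L$ samples. By $(\ast)$, the resulting moves lose at most a further $3\gamma$ under $\mathcal D$.
\end{proof}

\begin{lemma}\label{l:table}
Every problem in $\PS_k[\negl,\negl]$ has a table protocol.
\end{lemma}

\begin{proof}
Both errors are below $\varepsilon_0$ on all but finitely many inputs, whose answers we hardwire. Let $E$ be the efficient measurement of Lemma~\ref{l:impl} for $G_0$. Its acceptance probability is bilinear on the convex hulls of the states $a^{\otimes m}$ and $b^{\otimes m}$, where $a$ and $b$ range over the provers' tuples.

By Lemma~\ref{l:oblivious} and the minimax theorem, the honest prover has a distribution on tuples that wins $E$ with probability at least $0.98$ against every tuple. By Fact~\ref{f:hoeff}, the uniform distribution on some $L=\poly(n)$ tuples achieves $0.95$. So let each table list $L$ tuples. The verifier picks a random tuple from each table and measures $E$.
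\end{proof}

\begin{lemma}\label{l:sym}
A problem with a table protocol has an $\Sym$ protocol with both errors at most $2^{-r}$.
\end{lemma}

\begin{proof}
Each prover sends a commitment and an opening as its two proofs. The verifier applies $\Open$ with $\delta=0.05$ and $\eta=1/2$, and then runs the table protocol. If exactly one prover's output is $\bot$, that prover loses. If both are, the verifier rejects.

Fix the honest proofs, and let $W$ be the POVM element for the opponent winning. By Lemma~\ref{l:open}, $W$ is separable and has expectation at most $0.1$ on every product state.

Now run $t=2r+1$ copies in parallel and take the majority. As in \cite{HM}, conditioning on the separable outcome $W$ in some copies leaves the remaining copies separable. So the opponent wins all copies in a given set $S$ with probability at most $0.1^{|S|}$. It wins the majority with probability at most $2^t\,0.1^{t/2}\le2^{-r}$.
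\end{proof}

Every problem in $\Sym$ has a table protocol: the table holds purifications of the two proofs, and the verifier repeats its test on fresh copies. So Lemma~\ref{l:sym} gives error reduction for $\Sym$ itself.

\subsection{Upper bound}

We combine entropy-regularized play with the standard search for a lexicographically largest witness (compare \cite{JW,Hem}).

\begin{lemma}\label{l:pnexp}
$\Sym\subseteq\PNEXP$.
\end{lemma}

\begin{proof}
Take a protocol with errors at most $0.01$. Let $f(\rho,\sigma)$ be its acceptance probability, where $\rho$ and $\sigma$ range over the separable states of Alice's and Bob's two registers. Let $D$ be the dimension of $\rho$, and put $\lambda=1/10$ and $T=\lceil100\ln D\rceil$.

A \emph{transcript} is a sequence $\rho_1,\sigma_1,\dots,\rho_T,\sigma_T$, with each state given to exponential precision by an explicit separable decomposition. It has exponential size. With $\mathrm S$ the von Neumann entropy in nats, define
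\[
F_t(\rho)=\mathrm S(\rho)+\lambda\sum_{i<t}f(\rho,\sigma_i).
\]
The \emph{score} of the transcript is the vector $(F_1(\rho_1),-f(\rho_1,\sigma_1),F_2(\rho_2),-f(\rho_2,\sigma_2),\dots)$. Each coordinate is computed from the corresponding prefix, as a multiple of $10^{-4}$ with error at most $10^{-4}$.

Scores have polynomial length, so binary search with a $\cl{NEXP}$ oracle finds the lexicographically largest one. In a transcript attaining it, $\rho_t$ maximizes $F_t$ and $\sigma_t$ minimizes $f(\rho_t,\cdot)$, each up to $10^{-3}$. Otherwise, replacing that state would raise one coordinate and preserve all earlier ones. Accept if the recorded values $f(\rho_t,\sigma_t)$ average at least $1/2$.

\medskip\noindent\emph{NO case.} Each $f(\rho_t,\sigma_t)$ is at most $0.011$, so we reject.

\medskip\noindent\emph{YES case.} Let $\rho_t^*$ maximize $F_t$, with value $m_t$. First-order optimality and Pinsker's inequality give $F_t(\rho)\le m_t-\frac12\|\rho-\rho_t^*\|_1^2$ for every separable $\rho$. Hence $\|\rho_t-\rho_t^*\|_1\le0.05$, and
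\[
m_{t+1}\le m_t+\lambda f(\rho_t^*,\sigma_t)+\lambda^2/2.
\]
We have $m_1\le\ln D$, and Alice's honest proofs show that $m_{T+1}\ge0.99\lambda T$. Summing over $t$, the values $f(\rho_t^*,\sigma_t)$ average at least $0.84$. The values $f(\rho_t,\sigma_t)$ therefore average at least $0.79$, so we accept.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
The honest proofs of an $\Sym$ protocol win in any order of play. Lemma~\ref{l:sym}, purification and Lemma~\ref{l:table} therefore give
\[
\Sym\subseteq\QS_4[\negl,\negl]\subseteq\QS_k[\negl,\negl]\subseteq\PS_k[\negl,\negl]\subseteq\Sym .
\]
The class $\Sym$ is closed under complement, and $\QS_4=\PS_3$ by Theorem~\ref{thm:mixed}. Lemma~\ref{l:pnexp} gives the remaining inclusion.
\end{proof}

\subsection{Oracle lower bound}

Our oracles are reflections, as in \cite{AK}, and controlled queries are allowed. Lemmas~\ref{l:pure}, \ref{l:table} and~\ref{l:sym} use the verifier's circuit only as a black box, so they hold relative to such oracles.

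\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $D=2^n$. For a matrix $W\in\{\pm1\}^{D\times D}$ and a set $R\subseteq[D]$ of \emph{erased} rows, put
\[
\ket{z_y}=D^{-1/2}\sum_iW_{yi}\ket i,\qquad U_{W,R}=I-2\sum_{y\notin R}\ket{y,z_y}\bra{y,z_y}.
\]
The YES oracles have $|R|=1$, and the NO oracles have $R=\emptyset$.

This problem is in $\CS_2=\PS_2$. The verifier measures two copies of Alice's proof in the standard basis, and rejects unless both give the same $y$. It then measures the eigenvalue of the oracle on $\ket y$ tensored with Bob's proof, and accepts on $+1$. In the YES case, Alice names the erased row and always wins. In the NO case, Bob sends $\ket{z_y}$ for her likeliest outcome $y$. If that outcome has probability $p_y$, the verifier accepts with probability at most $p_y(1-p_y)\le1/4$.

We show that, for large $n$, no $\Sym$ verifier with $T=\poly(n)$ queries and $q=\poly(n)$ qubits per prover has errors at most $1/3$ on all these oracles. Standard diagonalization over $n$, with Lemmas~\ref{l:table} and~\ref{l:sym}, then proves the theorem. We use the hybrid argument~\cite{BBBV}: if two oracles differ only on a subspace, then the acceptance probabilities differ by at most $2T\sqrt\kappa$, where $\kappa$ is the average weight of a query on that subspace in either run.

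Suppose such a verifier exists. Let $\sigma(W)$ be Bob's honest state for $U_{W,\emptyset}$. Let $\rho(W,y)$ be Alice's honest state for $U_{W,\{y\}}$, chosen not to depend on row $y$. Put $p=(100T)^{-2}$ and $\gamma=1/(400T^2)$, and take $L=\poly(n)$ with $2^{q+1}e^{-L\gamma^2/8}\le\gamma$.

Choose $W'$ uniformly, and obtain $W$ by resampling each entry independently with probability $p$. Independently, choose a uniform set $R$ of $L$ rows and a uniform $y\in R$. Give the verifier the proofs $\rho(W',y)\otimes\sigma(W)$.

\medskip\noindent\emph{The verifier finds $\ket{y,z_y}$.} It accepts with probability at least $2/3$ under $U_{W',\{y\}}$, and at most $1/3$ under $U_{W,\emptyset}$. Except with probability $2^{-\Omega(n)}$, the matrices $W$ and $W'$ differ in at most $pD$ entries of every row. In that case $\|U_{W',\{y\}}-U_{W,\{y\}}\|\le4\sqrt p$, so replacing the first oracle by $U_{W,\{y\}}$ costs at most $4T\sqrt p=0.04$.

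Next erase the rows in $R\setminus\{y\}$ from both oracles. Given $W,W',y$, each row lies in this set with probability at most $L/D$, so the expected change is $2^{-\Omega(n)}$. Hence the expected acceptance probabilities under $U_{W,R}$ and $U_{W,R\setminus\{y\}}$ differ by at least $1/4$. Let $\kappa$ be the average query weight on $\ket{y,z_y}$ in the run with $U_{W,R}$. Then
\begin{equation}\label{e:kappa}
\E\,\kappa\ge1/(64T^2).
\end{equation}

\noindent\emph{Alice's state says little about the rows in $R$.} Fix $y$, and let $A$ be the register holding $\rho(W',y)$. For an entry $e$ and $t\in[0,1]$, let $h_e(t)=\E_J\,\mathrm I(A:W'_e\mid W'_J)$, where $J$ contains every other entry independently with probability $t$. The entries are independent, so conditioning on more of them only increases this information. Thus $h_e$ is nondecreasing.

Reveal the entries at independent uniform times in $[0,1]$. The chain rule gives $\sum_e\int_0^1h_e(t)\,dt=\mathrm I(A:W')\le q$, and hence $\sum_eh_e(1-p)\le q/p$. Let $W_{-e}$ denote all entries of $W$ except $e$. By data processing, $\mathrm I(A:W_e\mid W_{-e})\le h_e(1-p)$. By the chain rule and independence again,
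\[
\mathrm I(A:W_R\mid W_{-R})\le\sum_{e\text{ in a row of }R}h_e(1-p),
\]
where $W_R$ denotes the rows in $R$ and $W_{-R}$ the others. Entries of row $y$ contribute zero, so the right side has expectation at most $Lq/(pD)$.

The weight $\kappa$ is linear in Alice's state, and otherwise depends only on $W,R,y$. So we may average her state over $W'$ given $W$. By Pinsker's inequality, we may then replace it by $\hat\rho_y=\E[\rho(W',y)\mid W_{-R}]$, changing $\E\,\kappa$ by $2^{-\Omega(n)}$.

\medskip\noindent\emph{Bob's state cannot serve all rows in $R$.} Condition on $R$ and $W_{-R}$. This fixes $U_{W,R}$ and all the states $\hat\rho_y$. Now $\kappa=\tr(K_y\sigma(W))$, where the operator $0\le K_y\le I$ depends only on row $y$. The $K_y$ for $y\in R$ are therefore independent. Also $\E K_y\le I/D$, because $\E\ket{z_y}\bra{z_y}=I/D$. Since $\sigma(W)$ does not depend on $y$, Fact~\ref{f:hoeff} gives
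\[
\E\,\kappa\le\E\Big\|\frac1L\sum_{y\in R}K_y\Big\|+2^{-\Omega(n)}\le2\gamma+2^{-\Omega(n)} .
\]
This contradicts \eqref{e:kappa}.
\end{proof}

\section{A stronger Karp-Lipton theorem}\label{s:kl}

We use the following standard form of prefix search.

\begin{lemma}\label{l:search}
Fix constants $\theta>\theta'$. Given a quantum circuit that accepts some string with probability at least $\theta$, a deterministic polynomial-time machine with a $\QCMA$ oracle finds a string accepted with probability at least $\theta'$. If $\QCMA\subseteq\cl{BQP}_{/\mathrm{mpoly}}$, polynomial-size quantum circuits do so with probability at least $0.99$.
\end{lemma}

\begin{proof}
For strings of length $m$, let $\theta_i=\theta-i(\theta-\theta')/m$. Maintain a prefix of length $i$ that has an extension of value at least $\theta_i$. Ask whether, after appending $0$, some extension has value at least $\theta_i$ or all have value at most $\theta_{i+1}$. Append $0$ if the answer is the former, and $1$ otherwise. This preserves the invariant even for queries outside the promise. For the second claim, replace the oracle by amplified circuits.
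\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kl}]
The inclusion $\cl P^{\QCMA}\subseteq\cl{QC\Sigma}_2$ is unconditional. Alice sends oracle answers that lead to acceptance, with a witness for each YES answer. Bob sends a witness for each NO answer. By repetition, the verifier checks that her witnesses have estimated value at least $5/12$ and his at most $7/12$. An honest Alice answers YES exactly when the optimal value is at least $1/2$. A dishonest Alice must answer some valid query wrongly, and is caught.

For the converse, \cite{AGKR} gives $\QCPH=\cl{QC\Pi}_2$ under the hypothesis. So fix an instance with a verifier $V(u,w)$, where $u\in\{0,1\}^m$. In the YES case, every $u$ has a $w$ accepted with probability at least $0.99$. In the NO case, some $u$ has no $w$ accepted with probability above $0.01$. For a circuit $C$, let $p_C(u)$ be the probability that $V(u,C(u))$ accepts. By Lemma~\ref{l:search}, in the YES case some circuit $C^*$ of a fixed polynomial size has $p_{C^*}(u)\ge0.9$ for all $u$.

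Let $B_t=2^m\,0.9^t$, let $T$ be least with $B_T<1$, and put $\tau_t=1/2-t/(4T)$. We find circuits $C_1,\dots,C_T$ within the size bound of $C^*$ such that, in the YES case,
\[
S_t=\{u:p_{C_i}(u)\le\tau_t\text{ for all }i\le t\}\qquad\text{satisfies}\qquad|S_t|\le B_t .
\]
One more query then decides the instance. In the YES case every $u$ has $\max_ip_{C_i}(u)>1/4$, and in the NO case some $u$ has $\max_ip_{C_i}(u)\le0.01$.

The bound holds for $t=0$. Given $C_1,\dots,C_t$, define $S'\subseteq S_t$ like $S_t$, but with threshold $\tau_{t+1}$. Choose $j$ with $B_t\le2^j<2B_t$. Consider the following test of a pair of circuits $(C,C')$.
\begin{enumerate}
\item Choose a random affine map $h:\mathbb F_2^m\to\mathbb F_2^j$, and let $u=C'(h)$. Reject unless $h(u)=0$.
\item By sampling, with error at most $0.01$, accept if $u\in S'$ and $p_C(u)\ge0.9$, and reject if $u\notin S_t$ or $p_C(u)\le1/2$.
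\end{enumerate}
Run the search of Lemma~\ref{l:search} on this test with $\theta=0.19$ and $\theta'=0.15$, and let $C_{t+1}$ be the circuit $C$ it returns.

Assume the YES case. If $|S'|\le B_t/2$, we are done, since $S_{t+1}\subseteq S'$. Otherwise $\mu=|S'|/2^j>1/4$. By pairwise independence, $h$ has a zero in $S'$ with probability at least $\mu/(1+\mu)>1/5$. For $C=C^*$ and any such $h$, Lemma~\ref{l:search} gives a polynomial-size $C'$ that, with probability at least $0.99$, finds a $u$ passing with probability at least $0.98$. So some pair is accepted with probability at least $0.19$, and the pair found is accepted with probability at least $0.15$.

Let $G=\{u\in S_t:p_{C_{t+1}}(u)>1/2\}$. That pair is accepted with probability at most $|G|/2^j+0.01$, so $|G|\ge0.14B_t$. Since $S_{t+1}\subseteq S_t\setminus G$, we get $|S_{t+1}|\le B_{t+1}$.
\end{proof}

\end{document}
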